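\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Small deviations of multidimensional L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small deviation problem asks how likely a process is to remain in a small ball. For general L\'evy processes, an answer in terms of the characteristic triplet has been available only on the line. This paper solves the problem for every L\'evy process in $\R^d$, without conditions on symmetry, moments, or regularity. It also solves it for every symmetric L\'evy process in a Hilbert space, with absolute constants, by optimizing over matrix normalizations of the jumps. As on the line, the upper and lower bounds match up to constant factors in the radius and in the exponent. Examples include operator stable processes whose rate is of much larger order than that of either coordinate, and stable processes in $\ell^2$.
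\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Small deviation probabilities govern Chung-type laws of the iterated logarithm, principal Dirichlet eigenvalues, and the cost of coding a sample path, see for example the survey of Li and Shao \cite{LiShao}. Let $X=\{X_s\}_{s\ge0}$ be a L\'evy process with values in $\R^d$, or in a real separable Hilbert space, with norm $|\cdot|$. Write $\|X\|=\sup_{0\le s\le1}|X_s|$. The \emph{small deviation function} of $X$ is
\begin{equation}\label{eq:phi}
\varphi(r)=-\log\P(\|X\|\le r),\qquad r>0,
\end{equation}
and the problem is to read its order from the characteristic triplet. Taylor \cite{Taylor} and Mogul'skii \cite{Mog} treated stable processes. Pruitt \cite{Pruitt} estimated the mean exit time from a ball for an arbitrary triplet in $\R^d$. However, the mean exit time does not determine $\varphi$, because a process with a drift can stay in a ball only by changing the frequencies of its jumps. Simon \cite{Simon01} characterized the L\'evy processes in $\R^d$ for which $\varphi$ is finite everywhere, see also \cite{Simon03}. Aurzada and Dereich \cite{AD} found the order of $\varphi$ for general real valued L\'evy processes. Their answer adds the cost of removing the large jumps, the cost of an Esscher transform that removes the drift, and the cost of confining the remaining martingale. Aurzada, D\"oring and Savov \cite{ADS} derived Chung-type laws from it. To our knowledge, no general result of this kind was known for $d\ge2$. In infinite dimensions there are estimates for stable processes in terms of metric entropy, see Li and Linde \cite{LiLinde} and Aurzada, Lifshits and Linde \cite{ALL}.

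Two new difficulties arise in higher dimensions. On the line, a martingale can be steered toward the origin by prescribing the sign of its next increment. In $\R^d$ its covariance may be almost singular, and movement in some directions may require very rare jumps. Moreover, when the dimension is large, the Euclidean norm no longer tells which jumps should count as small.

This paper deals with both difficulties. Section \ref{sec:prelim} fixes notation and collects the tools. Section \ref{sec:fd} treats an arbitrary L\'evy process in $\R^d$. Theorem \ref{th:fd} bounds $\varphi$ from both sides by one explicit function of the triplet. Its main ingredient is a confinement estimate for martingales, proved by repeatedly averaging independent copies and balancing their differences. Section \ref{sec:ex} applies the theorem to examples, and shows that the ratio of the radii in the two bounds has to grow with $d$. Section \ref{sec:hilbert} turns to symmetric processes in a Hilbert space. There Theorem \ref{th:hilbert} determines $\varphi$ with absolute constants, through a matrix version of Pruitt's function. Section \ref{sec:gauss} deduces that the small jumps may be replaced by a Brownian motion, provided they are selected by a suitable ellipsoid, and closes with some further consequences and remarks.

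\section{L\'evy processes and relative entropy}\label{sec:prelim}

Let $\mathcal H$ be a real separable Hilbert space. A L\'evy process $X$ in $\mathcal H$ has c\`adl\`ag paths, starts at zero, and is described by its triplet $(b,\Sigma,\nu)$ through
\begin{equation}\label{eq:LK}
\log\E e^{i\ip{\xi}{X_1}}=i\ip{b}{\xi}-\tfrac12\ip{\Sigma\xi}{\xi}
+\int\big(e^{i\ip{\xi}{y}}-1-i\ip{\xi}{y}\1_{\{|y|\le1\}}\big)\,\nu(dy).
\end{equation}
Here $\Sigma$ is a nonnegative trace class operator and $\int(1\wedge|y|^2)\,\nu(dy)<\infty$, see \cite{PZ,Sato}. If $\nu(A^c)<\infty$, then the jumps of $X$ in $A^c$ form a compound Poisson process, independent of the process $X^A$ that remains when they are deleted. Hence
\begin{equation}\label{eq:remove}
\P(\|X\|\le R)\ge e^{-\nu(A^c)}\,\P(\|X^A\|\le R),
\end{equation}
with equality if $A$ contains the closed ball of radius $2R$. If $A$ is bounded, then $X^A_1$ has all exponential moments, and its covariance is
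\begin{equation}\label{eq:Gamma}
\Gamma_A=\Sigma+\int_A y\otimes y\,\nu(dy).
\end{equation}
The process $\{X_{ts}\}_{s\ge0}$ has triplet $(tb,t\Sigma,t\nu)$. Since our estimates are uniform in the triplet, nothing is lost by working on the time interval $[0,1]$.

We will use the following theorem of B\'ar\'any and Grinberg \cite{BG}. For any vectors $v_1,\dots,v_n\in\R^d$ there are signs $\epsilon_j=\pm1$ such that
\begin{equation}\label{eq:BG}
\max_{k\le n}\Big|\sum_{j\le k}\epsilon_jv_j\Big|\le 2d\max_{j\le n}|v_j|.
\end{equation}

The relative entropy of two probability measures is $\Ent(\Q|\P)=\E_\Q\log(d\Q/d\P)$. It cannot increase under a measurable map, it obeys the chain rule for successive conditional distributions, and it satisfies
\begin{equation}\label{eq:ent}
\E_\Q f\le\Ent(\Q|\P)+\log\E_\P e^f .
\end{equation}
Taking $f$ to be a multiple of the indicator of an event $E$ gives
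\begin{equation}\label{eq:event}
\Q(E)\log\frac1{\P(E)}\le\Ent(\Q|\P)+\log2 .
\end{equation}
If $\P$ is a Gaussian measure on $\R^d$ with covariance at most $\sigma^2I$, then a linear $f$ gives
\begin{equation}\label{eq:mean}
|\text{mean of }\Q-\text{mean of }\P|^2\le2\sigma^2\Ent(\Q|\P).
\end{equation}

Except in the examples, $c,C,C_0,\dots$ denote positive absolute constants. We write $f\asymp g$ if $f/g$ stays between two positive constants as $r\to0$.

\section{Confinement in finite dimensions}\label{sec:fd}

Let $X$ be any L\'evy process in $\R^d$. Fix $r>0$, and let $X^{(r)}$ be $X$ with its jumps of norm greater than $r$ deleted. Put $N(r)=\nu\{|y|>r\}$ and
\begin{equation}\label{eq:Lambda}
\Lambda_r(u)=\log\E e^{\ip{u}{X^{(r)}_1}}
=\ip{b_r}{u}+\tfrac12\ip{\Sigma u}{u}+\int_{|y|\le r}\big(e^{\ip uy}-1-\ip uy\big)\,\nu(dy),
\end{equation}
where $b_r=b+\int y\,(\1_{\{|y|\le r\}}-\1_{\{|y|\le1\}})\,\nu(dy)$. The function $\Lambda_r$ is smooth and convex, and its Laplacian is
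\[
V_r(u)=\tr\Sigma+\int_{|y|\le r}|y|^2e^{\ip uy}\,\nu(dy).
\]
As in \cite{AD}, we use the Esscher transform
\begin{equation}\label{eq:Esscher}
d\P_u=\exp\big(\ip{u}{X^{(r)}_1}-\Lambda_r(u)\big)\,d\P .
\end{equation}
Under $\P_u$, the process $X^{(r)}$ is a L\'evy process on $[0,1]$ with jumps of norm at most $r$. At time one it has mean $\nabla\Lambda_r(u)$, and the trace of its covariance is $V_r(u)$, see \cite[Section 33]{Sato}. Our candidate for $\varphi$ is
\begin{equation}\label{eq:Phi}
\Phi(r)=N(r)+\sup_{u\in\R^d}\Big\{\frac{V_r(u)}{25r^2}-\Lambda_r(u)-r|u|\Big\}\in[0,\infty].
\end{equation}

Two lemmas describe the cost of confining a process with bounded jumps. The first is a standard exit time estimate.

\begin{lemma}\label{lem:exit}
Let $Y$ be a L\'evy process in $\R^d$ with jumps of norm at most $r$, and let $v=\E|Y_1-\E Y_1|^2$. Then
$\P(\|Y\|\le r/2)\le2\exp\{-v/(25r^2)\}$.
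\end{lemma}

\begin{proof}
Assume $v>0$. Let $D=Y-Y'$, where $Y'$ is an independent copy of $Y$. Then $D$ is a martingale with jumps of norm at most $r$, and $\E|D_s|^2=2vs$. Let $\tau=\inf\{s:|D_s|>2r\}$ and $\delta=9er^2/(2v)$. Optional stopping gives $2v\,\E(\tau\wedge\delta)\le9r^2$, so that $\P(\tau\ge\delta)\le1/e$. If $\|D\|\le r$, then $D$ moves by at most $2r$ on each of $\lfloor1/\delta\rfloor$ consecutive intervals of length $\delta$. Therefore
\[
\P(\|Y\|\le r/2)^2\le\P(\|D\|\le r)\le e^{1-1/\delta}.
\]
The claim follows because $\sqrt e<2$ and $9e<25$.
\end{proof}

The converse estimate is the heart of the matter. It requires no lower bound on the covariance.

\begin{lemma}\label{lem:confine}
Let $Y$ be a L\'evy process in $\R^d$ with mean zero and jumps of norm at most $r$, and let $v=\E|Y_1|^2$. Then
$\P(\|Y\|\le32\,dr)\ge\exp\{-C_0v/r^2\}$.
\end{lemma}

\begin{proof}
Assume $v>0$. Take an independent copy $Y'$, and put $\bar Y=(Y+Y')/2$ and $D=(Y-Y')/2$. Since $Y$ and $Y'$ almost surely have no common jump times, $\bar Y$ and $D$ have jumps of norm at most $r/2$. Also $\E|\bar Y_1|^2=\E|D_1|^2=v/2$. First we will show that, for all $\rho\ge r$ and $R>0$, with $w=v/\rho^2$,
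\begin{equation}\label{eq:step}
-\log\P(\|Y\|\le R+5d\rho)\le-1.07\log\P(\|\bar Y\|\le R)+C_1(1+w).
\end{equation}
We may suppose that $f=-\log\P(\|\bar Y\|\le R)$ is finite. Define $\tau_0=0$ and
\[
\tau_j=\inf\{s>\tau_{j-1}:|D_s-D_{\tau_{j-1}}|>\rho\}.
\]
These times are almost surely finite, their successive differences are iid, and
\begin{equation}\label{eq:piece}
|D_s-D_{\tau_{j-1}}|\le3\rho/2\qquad\text{for }\tau_{j-1}\le s\le\tau_j.
\end{equation}
Doob's inequality gives $\P(\tau_1\le s)\le ws$, and hence $\E e^{-\lambda\tau_1}\le w/\lambda$ for $\lambda>0$. Choose $\lambda=e^{10}w$ and $n=\lceil(f+1+\lambda)/10\rceil$. Then
\[
\P(\tau_n\le1)\le e^{\lambda-10n}\le e^{-f-1}.
\]
Thus the event $E=\{\|\bar Y\|\le R,\ \tau_n>1\}$ has probability at least $e^{-f}/2$.

For $\epsilon\in\{-1,1\}^n$, construct $Y^\epsilon$ from $Y$ by using the increments of $Y'$ in place of those of $Y$ on every interval $(\tau_{j-1},\tau_j]$ with $\epsilon_j=-1$. By the strong Markov property, the $n$ pieces of the pair $(Y,Y')$ are iid and independent of the later increments. Interchanging the two components preserves the length and the law of a piece. Hence each $Y^\epsilon$ has the law of $Y$. Furthermore $Y^\epsilon=\bar Y+D^\epsilon$, where $D^\epsilon$ is obtained by multiplying the increments of $D$ on the $j$th interval by $\epsilon_j$.

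Apply \eqref{eq:BG} to the vectors $D_{\tau_j}-D_{\tau_{j-1}}$ and use \eqref{eq:piece}. For every outcome in $E$, we find an $\epsilon$ with $\|D^\epsilon\|\le3d\rho+3\rho/2\le5d\rho$. A union bound over the $2^n$ choices yields
\[
2^n\,\P(\|Y\|\le R+5d\rho)\ge\P(E)\ge e^{-f}/2 .
\]
Since $(\log2)/10<0.07$, this proves \eqref{eq:step}.

Now iterate. Let $Y^{[0]}=Y$, and let $Y^{[k+1]}$ be the average of two independent copies of $Y^{[k]}$. The jumps of $Y^{[k]}$ have norm at most $2^{-k}r\le\rho_k:=2^{-k/4}r$, and
\[
w_k:=\rho_k^{-2}\,\E|Y^{[k]}_1|^2=2^{-k/2}v/r^2 .
\]
Let $K$ be the first index with $w_K\le1/2$. For $0\le k\le K$ set
\[
R_k=5d\sum_{j=k}^K\rho_j,\qquad f_k=-\log\P(\|Y^{[k]}\|\le R_k).
\]
Doob's inequality gives $f_K\le-\log(1-w_K)\le2w_K$. For $k<K$ we have $w_k>1/2$, so \eqref{eq:step} gives $f_k\le1.07f_{k+1}+3C_1w_k$. As $1.07<\sqrt2$, it follows that
\[
f_0\le(2+3C_1)\sum_{k\ge0}1.07^k\,w_k\le C_0v/r^2 .
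\]
Finally, $R_0\le5dr/(1-2^{-1/4})<32\,dr$.
\end{proof}

\begin{theorem}\label{th:fd}
Let $X$ be a L\'evy process in $\R^d$, and let $\Phi$ be given by \eqref{eq:Phi}. Then, for every $r>0$,
\begin{equation}\label{eq:fd}
\P(\|X\|\le r/2)\le2e^{-\Phi(r)}\qquad\text{and}\qquad
\P(\|X\|\le64\,dr)\ge e^{-C\Phi(r)},
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $u\in\R^d$. Using the equality case of \eqref{eq:remove}, then \eqref{eq:Esscher}, and then Lemma \ref{lem:exit}, we get
\begin{align*}
\P(\|X\|\le r/2)&\le e^{-N(r)+\Lambda_r(u)+r|u|}\,\P_u(\|X^{(r)}\|\le r/2)\\
&\le2\exp\Big\{-N(r)+\Lambda_r(u)+r|u|-\frac{V_r(u)}{25r^2}\Big\}.
\end{align*}
Optimizing over $u$ gives the first bound.

For the second, suppose that $\Phi(r)<\infty$. Then $\Lambda_r(u)\ge-\Phi(r)-r|u|$ for all $u$. Hence the convex function $\Lambda_r(u)+32\,dr|u|$ tends to infinity with $|u|$, and attains its minimum at some $u_*$. The first order condition at $u_*$, and comparison with $u=0$, show that
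\begin{equation}\label{eq:ustar}
|\nabla\Lambda_r(u_*)|\le32\,dr,\qquad J:=-\Lambda_r(u_*)\ge32\,dr|u_*|.
\end{equation}
Apply Lemma \ref{lem:confine} under $\P_{u_*}$ to $X^{(r)}_s-s\nabla\Lambda_r(u_*)$. The event $E=\{\|X^{(r)}\|\le64\,dr\}$ then satisfies $\P_{u_*}(E)\ge\exp\{-C_0V_r(u_*)/r^2\}$. On $E$ we have $\ip{u_*}{X^{(r)}_1}\le2J$ by \eqref{eq:ustar}, so that $\P(E)\ge e^{-3J}\P_{u_*}(E)$. In view of \eqref{eq:remove},
\[
\varphi(64\,dr)\le N(r)+3J+C_0V_r(u_*)/r^2 .
\]
On the other hand, inserting $u_*$ in \eqref{eq:Phi} and using \eqref{eq:ustar} gives
\[
\Phi(r)\ge N(r)+J/2+V_r(u_*)/(25r^2).
\]
The second bound follows with $C=\max\{6,25C_0\}$.
\end{proof}

\begin{remark}
If $\Phi$ is of the order of a regularly varying function that tends to infinity at zero, then \eqref{eq:fd} gives $\varphi\asymp\Phi$. In every case, $\varphi$ is finite everywhere if and only if $\Phi$ is, which is an analytic counterpart of the criterion in \cite{Simon01}. The theorem holds for every inner product on $\R^d$. By John's theorem it therefore covers every norm, with $\Phi$ computed from the John ellipsoid of the unit ball and an additional factor $\sqrt d$ in the radius. The estimates are uniform over all norms, so they may be combined with any matrix normalization.
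\end{remark}

\section{Examples}\label{sec:ex}

The first example shows that the factor $d$ in Theorem \ref{th:fd} cannot be replaced by a constant. The second exhibits a rate that neither coordinate detects.

\begin{example}\label{ex:saw}
Let the coordinates of $X_s$ be $P_i(s)-s$, where $P_1,\dots,P_d$ are independent Poisson processes of rate one. For $r=1$ we have $N(1)=0$ and
\[
\frac{V_1(u)}{25}-\Lambda_1(u)=\sum_{i=1}^d\Big(1+u_i-\frac{24}{25}e^{u_i}\Big),
\]
so $\Phi(1)$ is finite. However, each coordinate of $X_s$ lies in $\mathbb Z-s$. Thus $|X_{1/2}|\ge\sqrt d/2$, and $\varphi(R)=\infty$ for $R<\sqrt d/2$. Hence the factor $64\,d$ in \eqref{eq:fd} cannot be lowered below $\sqrt d/2$, whatever constant is allowed in the exponent.
\end{example}

\begin{example}\label{ex:os}
Fix $1/2<b_1<b_2$ with $b_2>1$. Let $\nu$ place the measure $\frac12s^{-2}ds$ on each of the two curves $s\mapsto(\pm s^{b_1},s^{b_2})$, $s>0$. Take $\Sigma=0$, and choose the shift so that the first coordinate of $X$ is symmetric, and the second is the sum of its jumps plus a drift $a\le0$. Then $X$ is operator stable with exponent $\mathrm{diag}(b_1,b_2)$, see \cite{JM}. We claim that
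\begin{equation}\label{eq:osrate}
\varphi(r)\asymp
\begin{cases}
r^{-1/b_1}+r^{-1/(b_2-1)} & \text{if }a=0,\\
r^{-b_2/b_1}\log(1/r) & \text{if }a<0.
\end{cases}
\end{equation}

Define $\sigma$ by $\sigma^{2b_1}+\sigma^{2b_2}=r^2$, so that $\sigma\asymp r^{1/b_1}$ and $N(r)=1/\sigma$. The function $k(s)=(s^{2b_1}+s^{2b_2})/(25r^2)$ is at most $1/25$ on $(0,\sigma]$, and $\int_0^\sigma k(s)s^{-2}ds\asymp1/\sigma$. We have
\[
\frac{V_r(u)}{25r^2}-\Lambda_r(u)=-au_2+\int_0^\sigma\big\{1-(1-k(s))\cosh(u_1s^{b_1})\,e^{u_2s^{b_2}}\big\}\,s^{-2}ds .
\]
It is therefore enough to take $u_1=0$ in \eqref{eq:Phi}. Let $G(w)$ be the expression inside the supremum in \eqref{eq:Phi} at $u=(0,w)$. For $w\le0$ we obtain
\[
-1/\sigma\le G(w)-(a-r)|w|-\gamma|w|^{1/b_2}\le C/\sigma,
\qquad\gamma=\int_0^\infty(1-e^{-s^{b_2}})s^{-2}ds .
\]
For $w=x\sigma^{-b_2}>0$ we obtain
\[
G(w)=(|a|-r)x\sigma^{-b_2}-j(x)/\sigma+O(1/\sigma),
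\]
where $j(x)$ lies between $24/25$ and $1$ times $\int_0^1(e^{xz^{b_2}}-1)z^{-2}dz$. In particular, $c(e^{x/2}-1)\le j(x)\le Ce^x$.

If $a=0$, then positive $w$ contribute $O(1/\sigma)$, while $\sup_w(\gamma|w|^{1/b_2}-r|w|)\asymp r^{-1/(b_2-1)}$. If $a<0$, then negative $w$ contribute $O(1/\sigma)$. The supremum over positive $w$ is of order $\sigma^{-b_2}\log(1/\sigma)$, and this order is reached at $x=(b_2-1)\log(1/\sigma)$. Theorem \ref{th:fd} now gives \eqref{eq:osrate}.

When $a<0$, the first coordinate alone has rate $r^{-1/b_1}$. The same computation, with $\sigma=r^{1/b_2}$, shows that the second alone has rate $r^{-1}\log(1/r)$. Both are $o(r^{-2})$, yet the exponent $b_2/b_1$ for the pair can be arbitrarily large. The drift can be cancelled only by jumps whose first coordinate fits in the ball, and these jumps move the second coordinate very little.
\end{example}

\section{Symmetric processes in Hilbert space}\label{sec:hilbert}

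Now let $X$ be a symmetric L\'evy process in $\mathcal H$. Then $\E e^{i\ip{\xi}{X_s}}=e^{-s\psi(\xi)}$, where
\[
\psi(\xi)=\tfrac12\ip{\Sigma\xi}{\xi}+\int(1-\cos\ip\xi y)\,\nu(dy).
\]
For a bounded nonnegative operator $M$, define
\begin{equation}\label{eq:h}
h(M)=\tr(M\Sigma)+\int\big(1\wedge\ip{My}{y}\big)\,\nu(dy).
\end{equation}
This is Pruitt's function \cite{Pruitt} when $M=r^{-2}I$. It is increasing in $M$, and $h(aM)\le a\,h(M)$ for $a\ge1$.

In $\R^d$, symmetry makes $u=0$ optimal in \eqref{eq:Phi}, so $\Phi(r)$ is comparable to $h(r^{-2}I)$. To remove the dependence on $d$, we let an operator $S$ distribute the squared radius among the directions. Call a pair $(m,S)$ \emph{admissible for $r$} if $m\ge1$, the operator $S$ is nonnegative, and
\begin{equation}\label{eq:adm}
\tr S\le r^2,\qquad h\big((S+r^2m^{-1}I)^{-1}\big)\le m .
\end{equation}
The term $r^2m^{-1}I$ accounts for the directions that need no confinement. Put
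\begin{equation}\label{eq:Psi}
\Psi(r)=\inf\{m:\ (m,S)\text{ is admissible for $r$, for some }S\},
\end{equation}
with $\inf\emptyset=\infty$.

The first lemma turns an admissible pair into a way of staying in a ball. The tilted chain in its proof is of the kind used by Donsker and Varadhan \cite{DV}. The forward--backward martingale decomposition is due to Lyons and Zheng \cite{LZ}, see Naor et al.\ \cite{NPSS} for discrete time.

\begin{lemma}\label{lem:chain}
If $(m,S)$ is admissible for $r$, then $\P(\|X\|\le24r)\ge e^{-10m}$.
\end{lemma}

\begin{proof}
Put $\kappa=r^2/m$, $M=(S+\kappa I)^{-1}$, and $A=\{y:\ip{My}y\le1\}$. The set $A$ is bounded and symmetric, and
\begin{equation}\label{eq:split}
\nu(A^c)+\tr(M\Gamma_A)=h(M)\le m .
\end{equation}
Let $Y=X^A$, which is symmetric. Let $\Pi$ be the spectral projection of $S$ for the interval $(\kappa,\infty)$, let $\Pi^\perp=I-\Pi$, and let $F$ be the range of $\Pi$. This space is finite dimensional. For $v\in F$ write $|v|_S^2=\ip{S^{-1}v}{v}$, and note that $|v|\le r|v|_S$. Since $S^{-1}\le2M$ on $F$ and $I\le2\kappa M$ on $F^\perp$, it follows from \eqref{eq:split} that
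\begin{equation}\label{eq:var}
\E|\Pi Y_1|_S^2\le2m,\qquad\E|\Pi^\perp Y_1|^2\le2r^2 .
\end{equation}

Let $p$ be the centered Gaussian density on $F$ with covariance $S|_F$, and put
\[
g_0(x)=\min\{1,(3-|x|/r)_+\}\sqrt{p(x)} .
\]
(If $F=\{0\}$, take $p=1$ and the unit point mass as Lebesgue measure.) Chebyshev's inequality gives $\|g_0\|_2^2\ge3/4$. For $v\in F$,
\[
\|g_0(\cdot+v)-g_0\|_2\le\|\partial_vg_0\|_2\le|v|/r+\tfrac12|v|_S\le\tfrac32|v|_S .
\]
Put $g=g_0/\|g_0\|_2$. Fix an integer $n\ge6m$, let $\mu$ be the law of $Y_{1/n}$, and write $Tg(x)=\int g(x+\Pi\zeta)\,\mu(d\zeta)$. By \eqref{eq:var},
\begin{equation}\label{eq:a}
a:=\int_Fg\,Tg\,dx=1-\frac12\int\|g(\cdot+\Pi\zeta)-g\|_2^2\,\mu(d\zeta)\ge1-\frac{3m}n\ge\frac12 .
\end{equation}

Consider the probability measure
\[
\pi(dx,d\zeta)=a^{-1}g(x)\,g(x+\Pi\zeta)\,dx\,\mu(d\zeta)\qquad\text{on }F\times\mathcal H.
\]
It is invariant under $(x,\zeta)\mapsto(x+\Pi\zeta,-\zeta)$, and its first marginal has density $\varrho=g\,Tg/a$. Define a Markov chain, with law $\Q$, as follows. Draw $x_0$ from $\varrho$. Given the past, draw $\zeta_j$ from $\pi(d\zeta\,|\,x_{j-1})$, and set $x_j=x_{j-1}+\Pi\zeta_j$. This chain is stationary, it satisfies $|x_j|\le3r$, and the sequence $(x_n,-\zeta_n,x_{n-1},\dots,-\zeta_1,x_0)$ has the same law as $(x_0,\zeta_1,x_1,\dots,\zeta_n,x_n)$.

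Given $x_0$, the density of $(\zeta_1,\dots,\zeta_n)$ with respect to $\mu^{\otimes n}$ is $\prod_jg(x_j)/Tg(x_{j-1})$. Both $\varrho\log g$ and $\varrho\log Tg$ are bounded with compact support. Hence stationarity, Jensen's inequality, and \eqref{eq:a} show that the relative entropy of the law of $(\zeta_1,\dots,\zeta_n)$ with respect to $\mu^{\otimes n}$ is at most
\begin{equation}\label{eq:chainent}
n\int\varrho\log\frac g{Tg}\,dx\le n\log\frac1a\le6m .
\end{equation}

It remains to control the components $\eta_j=\Pi^\perp\zeta_j$. Since $\int g(x)g(x+v)\,dx\le1$, \eqref{eq:var} and \eqref{eq:a} give $\E_\Q|\eta_j|^2\le4r^2/n$. Let $e(x)=\E_\Q[\eta_1\,|\,x_0=x]$. Then
\[
2\sum_{j\le k}\eta_j=\sum_{j\le k}\big(\eta_j-e(x_{j-1})\big)-\sum_{j\le k}\big(-\eta_j-e(x_j)\big)+e(x_0)-e(x_k).
\]
The first sum on the right is a martingale. The terms of the second are martingale differences when they are read from $j=n$ down to $j=1$. By Doob's inequality, the maxima over $k\le n$ of the norms of these two sums are at most $4r$ and $8r$ in $L^2(\Q)$. Also $\E_\Q\max_{k\le n}|e(x_k)|^2\le(n+1)4r^2/n\le9r^2$. Therefore
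\[
\E_\Q\max_{k\le n}\Big|\sum_{j\le k}\eta_j\Big|^2\le(9r)^2 .
\]
Since $|\sum_{j\le k}\Pi\zeta_j|=|x_k-x_0|\le6r$, we conclude that $\max_{k\le n}|\zeta_1+\dots+\zeta_k|\le24r$ with $\Q$-probability at least $3/4$. Now \eqref{eq:event} and \eqref{eq:chainent} yield
\[
\P\Big(\max_{k\le n}|Y_{k/n}|\le24r\Big)\ge e^{-8m-1}.
\]
Let $n\to\infty$ through powers of two. By right continuity, the same bound holds for $\P(\|Y\|\le24r)$. Combining it with \eqref{eq:remove} and \eqref{eq:split} finishes the proof.
\end{proof}

The second lemma goes in the other direction, and extracts an operator $S$ from a Laplace transform. Its proof begins with the Fubini identity for quadratic functionals used by Donati-Martin, Song and Yor \cite{DSY}. It then applies F\"ollmer's idea \cite{Follmer} of bounding both the forward and the backward drift by the relative entropy.

\begin{lemma}\label{lem:laplace}
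Let $\theta>0$ and $\ell=-\log\E\exp\{-\frac\theta2\int_0^1|X_s|^2ds\}$. Then there is a nonnegative operator $S$ such that
\[
\tr S\le4\ell/\theta\qquad\text{and}\qquad h\big((S+\theta^{-1}I)^{-1}\big)\le192\,\ell .
\]
\end{lemma}

\begin{proof}
Suppose first that $\mathcal H=\R^d$. Let $W$ be a Brownian motion, independent of $X$, whose covariance at time one is $\theta I$. Write $W_{(j)}=W_{j/n}$ and $\Delta_j=W_{(j)}-W_{(j-1)}$. Summation by parts gives
\[
\sum_{j=1}^n\ip{X_{1-j/n}}{\Delta_j}=\sum_{j=1}^n\ip{X_{j/n}-X_{(j-1)/n}}{W_{(n-j)}} .
\]
Evaluate the characteristic function of this variable at $1$, once by conditioning on $X$ and once by conditioning on $W$. Letting $n\to\infty$, we get $e^{-\ell}=\E\exp\{-\int_0^1\psi(W_s)\,ds\}$. Thus
\[
d\Q=\exp\Big\{\ell-\int_0^1\psi(W_s)\,ds\Big\}\,d\P
\]
is a probability measure with a bounded density, and $K=\Ent(\Q|\P)$ satisfies
\begin{equation}\label{eq:budget}
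K+\E_\Q\int_0^1\psi(W_s)\,ds=\ell .
\end{equation}

Let $n\ge4$ be even. For $n/2<j\le n$ define
\[
\beta_j=n\,\E_\Q[\Delta_j\,|\,W_{(1)},\dots,W_{(j-1)}],\qquad
\hat\beta_j=n\,\E_\Q[\Delta_j\,|\,W_{(j)},\dots,W_{(n)}]-\frac njW_{(j)} .
\]
Under $\P$, these two conditional laws of $\Delta_j$ are Gaussian, with means $0$ and $W_{(j)}/j$ and covariances at most $(\theta/n)I$. Apply \eqref{eq:mean} together with the chain rule, once forward and once backward in time. This shows that each of $n^{-1}\sum_j\E_\Q|\beta_j|^2$ and $n^{-1}\sum_j\E_\Q|\hat\beta_j|^2$ is at most $2\theta K$. Along a subsequence, therefore,
\[
\frac1n\sum_{j>n/2}\E_\Q\big[\beta_j\otimes\beta_j+\hat\beta_j\otimes\hat\beta_j\big]\longrightarrow R,
\qquad\tr R\le4\theta K .
\]

Next let $G=\int_{1/2}^1s^{-2}\,\E_\Q[W_s\otimes W_s]\,ds$. If $\Pi$ is an orthogonal projection of rank $k$, then \eqref{eq:ent} with $f=|\Pi W_s|^2/(4\theta s)$ gives $\E_\Q|\Pi W_s|^2\le4\theta sK+2\theta sk$. Hence $\tr(\Pi G)\le4\theta K+2\theta k$. Choosing for $\Pi$ the spectral projection of $G$ for $(2\theta,\infty)$, we see that $\tr(G-2\theta I)_+\le4\theta K$. Define
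\[
S=\frac{R+(G-2\theta I)_+}{2\theta^2},\qquad M=(S+\theta^{-1}I)^{-1}.
\]
Then $\tr S\le4K/\theta\le4\ell/\theta$ and $R+G\le2\theta^2M^{-1}$.

Let $z\in\R^d$, and let $f$ be a smooth function on $\R^d$ with bounded first and second derivatives. By the definitions of $\beta_j$ and $\hat\beta_j$,
\begin{multline*}
\E_\Q\sum_{j>n/2}\big(f(W_{(j)})-f(W_{(j-1)})\big)\ip z{\Delta_j}\\
=\frac1n\sum_{j>n/2}\E_\Q\Big[f(W_{(j)})\ip z{\hat\beta_j+\tfrac njW_{(j)}}-f(W_{(j-1)})\ip z{\beta_j}\Big].
\end{multline*}
The sum on the left converges to the quadratic covariation $\theta\int_{1/2}^1\partial_zf(W_s)\,ds$ in $L^1(\P)$, and so also in $L^1(\Q)$. Apply the Cauchy--Schwarz inequality to the three terms on the right. In the limit,
\[
\theta\,\Big|\E_\Q\int_{1/2}^1\partial_zf(W_s)\,ds\Big|
\le\Big(\E_\Q\int_{1/2}^1f(W_s)^2ds\Big)^{1/2}\Big(\sqrt{2\ip{Rz}z}+\sqrt{\ip{Gz}z}\Big).
\]
The last factor is at most $\sqrt{3\ip{(R+G)z}z}$. In terms of the probability measure $\lambda$ on $\R^d$ given by $\lambda(f)=2\,\E_\Q\int_{1/2}^1f(W_s)\,ds$, we have proved
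\begin{equation}\label{eq:CR}
\lambda(\partial_zf)^2\le12\,\ip{M^{-1}z}z\,\lambda(f^2).
\end{equation}

Fix $y\ne0$, and put $z=My$, $q=\ip{My}y$, and $\varepsilon=\lambda(1-\cos\ip y\cdot)$. Take $f=\sin\ip y\cdot$ in \eqref{eq:CR}. Since $\sin^2\le2(1-\cos)$, we get $q(1-\varepsilon)^2\le24\varepsilon$, and thus $\varepsilon\ge(1\wedge q)/96$. Taking $f=\ip y\cdot$ instead gives $\lambda(\ip y\cdot^2)\ge q/12$. Integrate the first bound against $\nu$. Sum the second over the vectors $y=\Sigma^{1/2}e_i$, where $\{e_i\}$ is an orthonormal basis. The result is $\lambda(\psi)\ge h(M)/96$. By \eqref{eq:budget} we have $\lambda(\psi)\le2\ell$, which proves the lemma in finite dimensions.

In general, let $\Pi_k$ be finite rank orthogonal projections increasing to $I$. Replacing $X$ by $\Pi_kX$ can only decrease $\ell$. Let $S_k$ be the operator obtained for $\Pi_kX$, extended by zero. A subsequence converges in the weak operator topology to some $S\ge0$, and $\tr S\le4\ell/\theta$ by Fatou's lemma. The formula
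\[
\ip{(S+\theta^{-1}I)^{-1}y}y=\sup_z\big\{2\ip yz-\ip{Sz}z-\theta^{-1}|z|^2\big\}
\]
shows that, along this subsequence, the left side is at most $\liminf_k\ip{(S_k+\theta^{-1}I)^{-1}\Pi_ky}{\Pi_ky}$. Applying Fatou's lemma to both terms of \eqref{eq:h} gives the bound on $h$.
\end{proof}

\begin{theorem}\label{th:hilbert}
Let $X$ be a symmetric L\'evy process in a real separable Hilbert space, and let $\Psi$ be given by \eqref{eq:Psi}. Then, for every $r>0$,
\begin{equation}\label{eq:hilbert}
\P(\|X\|\le r/14)\le2e^{-\Psi(r)/400}\qquad\text{and}\qquad\P(\|X\|\le24r)\ge e^{-10\Psi(r)} .
\end{equation}
\end{theorem}

\begin{proof}
The second bound follows from Lemma \ref{lem:chain}. The first is trivial if $\Psi(r)=1$. Otherwise let $1\le m<\Psi(r)$, and apply Lemma \ref{lem:laplace} with $\theta=m/r^2$. If $\ell\le m/192$, then the pair $(m,S)$ is admissible for $r$, contrary to the choice of $m$. Hence $\ell>m/192$, and Markov's inequality gives
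\[
\P(\|X\|\le r/14)\le e^{\theta r^2/392-\ell}\le e^{m/392-m/192}\le e^{-m/400}.
\]
Now let $m$ increase to $\Psi(r)$.
\end{proof}

\section{Gaussian replacement of small jumps}\label{sec:gauss}

A familiar way to approximate a L\'evy process is to keep its large jumps and to substitute a Brownian motion for the others, see Asmussen and Rosi\'nski \cite{AR} and Cohen and Rosi\'nski \cite{CR}. Theorem \ref{th:hilbert} implies that, for symmetric processes, this substitution also gives the right order of small deviations in every dimension, once the set of small jumps is optimized.

Let $\mathcal A$ be the class of bounded symmetric Borel sets $A$ with $\nu(A^c)<\infty$. For $A\in\mathcal A$, let $\Psi_A$ be the function \eqref{eq:Psi} of the Brownian motion with covariance $\Gamma_A$. By Theorem \ref{th:hilbert}, it describes the small deviations of that Brownian motion.

\begin{cor}\label{cor:gauss}
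For every symmetric L\'evy process in $\mathcal H$ and every $r>0$,
\[
\tfrac12\Psi(2r)\le\inf_{A\in\mathcal A}\big\{\nu(A^c)+\Psi_A(r)\big\}\le2\Psi(r).
\]
The same holds if the infimum is restricted to ellipsoids.
\end{cor}

\begin{proof}
If $(m,S)$ is admissible for $X$, then the ellipsoid in \eqref{eq:split} satisfies $\nu(A^c)\le m$ and $\Psi_A(r)\le m$. This gives the right inequality. Conversely, let $A\in\mathcal A$, and let $(m,S)$ be admissible for $r$ and the Brownian motion with covariance $\Gamma_A$. Put $m'=2(m+\nu(A^c))$. Then
\[
M':=(4S+4r^2I/m')^{-1}\le\frac{m'}{4m}\,(S+r^2I/m)^{-1}.
\]
Hence $h(M')\le\nu(A^c)+\tr(M'\Gamma_A)\le m'/2+m'/4$, and $(m',4S)$ is admissible for $2r$ and $X$.
\end{proof}

Over long time intervals the formula becomes simpler, and the change of radius disappears. For a symmetric process in $\R^d$, let
\[
L(r)=\inf\{h(S^{-1}):\ S\text{ positive definite},\ \tr S\le r^2\}.
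\]

\begin{cor}\label{cor:eigen}
For every symmetric L\'evy process in $\R^d$ and all $r,t>0$,
\[
c\,tL(r)-Cd\le-\log\P\Big(\sup_{s\le t}|X_s|\le r\Big)\le C\,(tL(r)+1),
\]
where $c$ and $C$ are absolute constants.
\end{cor}

\begin{proof}
Let $\Psi_t$ be the function \eqref{eq:Psi} with $th$ in place of $h$. It is clear that $\Psi_t(r)\le1+tL(r)$. If $(m,S)$ is admissible for $th$, put $S'=S+r^2I/(m+d)$. Then $\tr S'\le2r^2$ and $th(S'^{-1})\le m+d$. Using $S'/2$ in the definition of $L$, we get $tL(r)\le2(\Psi_t(r)+d)$. Since $L(r)\le L(r/a)\le a^2L(r)$ for $a\ge1$, the claim follows from Theorem \ref{th:hilbert}.
\end{proof}

Thus $L(r)$ gives the exponential rate of survival in a ball, up to absolute constants. For a Brownian motion, $L(r)=(\tr\Sigma^{1/2})^2/r^2$. This exceeds Pruitt's function $\tr\Sigma/r^2$ by the factor $d$ when $\Sigma=I$.

\begin{example}\label{ex:l2}
Let $Z_1,Z_2,\dots$ be iid symmetric $\alpha$-stable L\'evy processes on the line, $0<\alpha<2$. Let $X=(\sigma_iZ_i)_{i\ge1}$ in $\ell^2$, where $\sigma_i=i^{-\beta}$ and $\beta>1/\alpha$. The L\'evy measure is carried by the coordinate axes, and
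\[
h(M)=c_\alpha\sum_i\sigma_i^\alpha\ip{Me_i}{e_i}^{\alpha/2}.
\]
Put $p=2\alpha/(2+\alpha)$, $n=\lceil m\rceil$, and $A_n=(\sum_{i\le n}\sigma_i^p)^{1+\alpha/2}$. Suppose that $\tr S\le r^2$ and $M=(S+r^2I/m)^{-1}$. Then $\ip{Me_i}{e_i}\ge1/x_i$, where $x_i=\ip{Se_i}{e_i}+r^2/m$ and $\sum_{i\le n}x_i\le3r^2$. H\"older's inequality gives $h(M)\ge cA_nr^{-\alpha}$.

Conversely, take $S$ diagonal with trace $r^2$, with entries proportional to $\sigma_i^p$ for $i\le n$ and zero afterwards. The first $n$ terms of $h(M)$ contribute at most $CA_nr^{-\alpha}$. The others contribute at most $Cn^{1+\alpha/2-\alpha\beta}r^{-\alpha}\le CA_nr^{-\alpha}$. Solving $m\asymp A_nr^{-\alpha}$ and applying Theorem \ref{th:hilbert}, we find
\[
\varphi(r)\asymp
\begin{cases}
r^{-\alpha} & \text{if }\beta>1/\alpha+1/2,\\
r^{-\alpha}(\log(1/r))^{1+\alpha/2} & \text{if }\beta=1/\alpha+1/2,\\
r^{-1/(\beta-1/2)} & \text{if }1/\alpha<\beta<1/\alpha+1/2.
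\end{cases}
\]
Pruitt's function is a constant multiple of $r^{-\alpha}$ in all three cases.
\end{example}

\begin{remark}
Some questions remain open. Example \ref{ex:saw} and Theorem \ref{th:fd} place the best radius factor for $\Phi$ between $\sqrt d/2$ and $64\,d$. In our proof, the dimension enters only through the balancing inequality \eqref{eq:BG}. We do not have a dimension-free formula for processes that are not symmetric. Finally, when $\Phi$ or $\Psi$ grows faster than every power of $1/r$, the theorems determine $\varphi$ only up to the stated changes of radius.
\end{remark}

\end{document}
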